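\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{Surgery and positivity for $Q$-curvatures of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which closed $n$-manifolds carry a metric with
$$Q_2>0,\quad Q_4>0,\quad\dots,\quad Q_{2k}>0,$$
where $k\geq2$ is arbitrary and $Q_2$ is a multiple of the scalar curvature. We first prove a Gromov--Lawson theorem: for $n\geq n_k$ this condition is preserved by surgeries of codimension at least $2k$, and the positivity of the GJMS operators $P_2,\dots,P_{2k}$ by surgeries of codimension at least $2k+1$. In particular, neither condition restricts the fundamental group. Then we show that a manifold of positive scalar curvature satisfies both conditions after multiplication by any closed manifold of sufficiently large dimension.
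\end{abstract}

\section{Introduction and statement of results}

Fix an integer $k\geq2$ and let $(M,g)$ be a closed Riemannian manifold of dimension $n>2k$. For $1\leq l\leq k$, the GJMS operator $P_{2l}$ is a natural, formally self-adjoint differential operator with leading part $(-\D)^l$ \cite{GJMS,GZ}. It transforms according to
\begin{equation}\label{covariance}
P^{\hat g}_{2l}v=u^{-\frac{n+2l}{n-2l}}P^g_{2l}(uv)\qquad\text{for }\hat g=u^{\frac4{n-2l}}g,
\end{equation}
and the $Q$-curvature of order $2l$ is $Q_{2l}=\frac{2}{n-2l}P_{2l}(1)$ \cite{Branson}. Thus $P_2$ is the conformal Laplacian, $Q_2=\frac{R}{2(n-1)}$, and $P_4$ is the Paneitz operator. We are interested in the two conditions
\begin{align}
&Q_{2l}>0\ \text{ on }M&&\text{for }1\leq l\leq k,\label{Q}\\
&\int_MvP_{2l}v>0\ \text{ whenever }v\not\equiv0&&\text{for }1\leq l\leq k.\label{P}
\end{align}

For $k=2$, condition \eqref{Q} implies \eqref{P} and a strong maximum principle \cite{GM}, while \eqref{P} implies \eqref{Q} for some conformal metric \cite{GHL,Li1}. For larger $k$, sign conditions of the type \eqref{Q} were proposed as hypotheses for a maximum principle \cite{APW,CG}; this turned out to fail already for $k=3$ \cite{GLW}. Positivity of $P_{2k}$ is a basic assumption in the existence theory for constant $Q_{2k}$-curvature \cite{MV}. Nevertheless, the supply of examples in higher order is small. It consists mainly of Einstein metrics, locally conformally flat metrics, and the special Einstein products of \cite{CM}.

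For the scalar curvature, examples come from the surgery theorem of Gromov--Lawson and Schoen--Yau \cite{GL,SY}: positivity is preserved by surgeries of codimension at least three. Adding the hypothesis $Q_4>0$ can change the picture completely. In dimension four it makes the fundamental group finite \cite{CGY}, and on locally conformally flat manifolds it forces a range of homotopy groups to vanish \cite{CHY}. How much of this topological influence remains in higher dimensions is posed as an open question in \cite[Section 9]{Li2}. Connected sums with constant $Q_4$ were constructed in \cite{Lin}, but we know of no surgery theorem in the literature for \eqref{Q} or \eqref{P}. The general theorem of \cite{Hoelzel} concerns algebraic conditions on the curvature tensor, whereas $Q_{2l}$ contains $2l-2$ derivatives of it.

Here we prove the surgery theorem for every order, once the dimension is large compared with the order. Recall that a surgery of codimension $q$ replaces an embedded $S^{n-q}\times D^q$ by $D^{n-q+1}\times S^{q-1}$. We allow $M$ to be disconnected, so that $q=n$ includes connected sums.

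\begin{thm}\label{thm-Q}
For each $k\geq2$ there is an integer $n_k$ with the following property. Let $M'$ be obtained from a closed $n$-manifold $M$ by a surgery of codimension $q$, where
\begin{equation}\label{range}
n\geq n_k\ \text{ and }\ q\geq2k,\qquad\text{or}\qquad q=n>2k.
\end{equation}
If a metric $g$ on $M$ satisfies \eqref{Q}, then so does a metric $g'$ on $M'$ which equals $g$ outside an arbitrarily small neighborhood of the surgery sphere.
\end{thm}

One more codimension suffices for the operators:

\begin{thm}\label{thm-P}
Assume \eqref{range} and $q\geq2k+1$. If $g$ satisfies \eqref{P}, then $M'$ carries a metric $g'$ satisfying \eqref{P}. If $g$ also satisfies \eqref{Q}, then $g'$ may be taken to satisfy both conditions.
\end{thm}

The next result shows that, stably, the scalar curvature is the only obstruction.

\begin{thm}\label{thm-bundle}
Let $(F,g_F)$ be a closed connected manifold of positive scalar curvature. For each $k$ there is $N_0$ such that, if $X$ is a closed manifold with $\dim X\geq N_0$, then $F\times X$ carries a metric satisfying \eqref{Q} and \eqref{P}. The same holds for the total space of every $F$-bundle over $X$ with structure group $\operatorname{Isom}(F,g_F)$.
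\end{thm}

We turn to the topological consequences, enlarging $n_k$ if necessary. In contrast to the four-dimensional and the conformally flat cases, the homotopy type in low degrees is arbitrary.

\begin{coro}\label{cor-handles}
Let $n\geq n_k$. The boundary of every compact $(n+1)$-manifold built from handles of index at most $n-2k$ carries a metric satisfying \eqref{Q} and \eqref{P}. In particular, every finite complex of dimension $d<\frac n2$ receives an $(n-d)$-connected map from a closed $n$-manifold with such a metric, and every finitely presented group is the fundamental group of one.
\end{coro}

Let $\alpha$ denote the $KO$-valued index of a closed spin manifold, and let $\mathbb B$ be a closed spin $8$-manifold with $\hat A(\mathbb B)=1$.

\begin{coro}\label{cor-bordism}
Let $M$ be a closed simply connected manifold of dimension $n\geq5$.
\begin{itemize}
\item[i.] The product $M\times\mathbb B^j$ carries a metric satisfying \eqref{Q} for some $j$ if and only if $M$ is non-spin or $\alpha(M)=0$. In that case it carries one satisfying \eqref{Q} and \eqref{P} for all large $j$.
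\item[ii.] Suppose that $n\geq n_k$ and that the classifying map of the stable tangent bundle, to $BSO$ or to $BSpin$, is $2k$-connected. Then $M$ carries a metric satisfying \eqref{Q} and \eqref{P} if and only if it carries one of positive scalar curvature.
\end{itemize}
\end{coro}

There is no manageable formula for $Q_{2l}$ on a surgery neck. What replaces it is the fact that, coefficient by coefficient,
\begin{equation}\label{def-L}
P_{2l}=L^l+O(1/n),\qquad L:=-\D+\tfrac14R.
\end{equation}
We then check on a family of cones that the error is relatively small, uniformly in the codimension, and build the neck by moving slowly through this family. The appearance of $L$ as an infinite-dimensional limit goes back to Perelman \cite{Perelman}; see \cite{Khaitan} for the corresponding ambient metric and weighted GJMS operators. Bending through cones is the idea of \cite{GL} (see also \cite{Hoelzel}), and the use of products of a hyperbolic space with a sphere as models for a spectral estimate is taken from \cite{ADH}.

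\begin{rem}
We do not compute $n_k$, and we make no claim about the maximum principle. Our necks lose positivity in codimensions $3\leq q<2k$; see Remark \ref{rem-sharp}. We therefore do not decide whether part ii of Corollary \ref{cor-bordism} holds for all simply connected manifolds of large dimension.
\end{rem}

In Section \ref{sec-large} we give a precise form of \eqref{def-L}, and in Section \ref{sec-models} we apply it to the model spaces. The neck is constructed in Section \ref{sec-surgery}, where Theorem \ref{thm-Q} is proved. Section \ref{sec-operators} is devoted to Theorem \ref{thm-P}, and Section \ref{sec-topology} to Theorem \ref{thm-bundle} and the corollaries. The Appendix contains an elementary lemma needed in the borderline case $q=2k$.

\section{GJMS operators in large dimension}\label{sec-large}

By a \emph{contraction of weight $2l$ and degree $d$} we mean a complete contraction $T(u)$ of
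$$\nabla^{a_1}\Rm\otimes\dots\otimes\nabla^{a_d}\Rm\otimes\nabla^bu,\qquad \sum_{i=1}^d(a_i+2)+b=2l.$$
The rule by which the indices are paired makes sense in every dimension.

\begin{prop}\label{prop-expansion}
For each $l\geq1$ there are finitely many contractions $T_\alpha$ of weight $2l$ and positive degree, and rational functions $c_\alpha(n)=O(1/n)$, such that in every dimension $n>2l$
\begin{equation}\label{expansion}
P_{2l}u=L^lu+\sum_\alpha c_\alpha(n)T_\alpha(u).
\end{equation}
\end{prop}

\begin{proof}
We recall the construction of $P_{2l}$. Write the ambient metric of $g$ as $2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$, denote $\rho$-derivatives by primes, and set $J=\frac12\tr_{g_\rho}g_\rho'$. By \cite[(3.17)]{FG}, the equations
\begin{equation}\label{ambient}
\begin{split}
&\rho\,\big(g_\rho''-g_\rho'g_\rho^{-1}g_\rho'+Jg_\rho'\big)-\Big(\frac n2-1\Big)g_\rho'-Jg_\rho+\Ric(g_\rho)=0,\\
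&J'=-\tfrac14|g_\rho'|^2_{g_\rho}
\end{split}
\end{equation}
hold modulo $\rho^{l-1}$. The ambient Laplacian of $t^{l-n/2}\psi(x,\rho)$ equals $t^{l-n/2-2}\mathcal D\psi$, where
$$\mathcal D\psi=-2\rho\psi''+(2l-2-2\rho J)\psi'+\D_{g_\rho}\psi+\Big(l-\frac n2\Big)J\psi.$$
Let a superscript $(i)$ denote $\pa_\rho^i$ at $\rho=0$. Given $\psi^{(0)}=u$, the conditions $(\mathcal D\psi)^{(i)}=0$ for $i\leq l-2$ determine $\psi^{(1)},\dots,\psi^{(l-1)}$, and then $(\mathcal D\psi)^{(l-1)}$ is a constant multiple of $P_{2l}u$ \cite{GJMS}.

Let $\OO_s$ stand for any universal combination of partial contractions of $\Rm$ and its covariant derivatives (possibly acting on a function), in which every term has a curvature factor, no term has a free factor $g_{ij}$, and the coefficients are rational in $n$ and $O(n^{-s})$. We claim that
\begin{equation}\label{orders}
J^{(0)}=\frac{R}{2(n-1)},\qquad g^{(i)}=\OO_1+\OO_2\,g,\qquad J^{(i)}=\OO_2\qquad(1\leq i\leq l-1).
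\end{equation}

Observe first what happens when tensors of the form $\OO_1+\OO_2\,g$, or their covariant derivatives, are inserted in $p\geq1$ slots of a dimension-independent contraction. A factor $g$ is either absorbed, or remains free, or belongs to a closed chain of such factors, which has trace $n$. Since each factor $g$ comes with an extra $1/n$, the result is $\OO_p$ if it is a scalar and $\OO_p+\OO_{p+1}\,g$ if it is a $2$-tensor. This applies to the $\rho$-derivatives of $\Ric(g_\rho)$, $\D_{g_\rho}$, $g_\rho'g_\rho^{-1}g_\rho'$ and $|g_\rho'|^2_{g_\rho}$.

At $\rho=0$, the first equation in \eqref{ambient} gives the value of $J^{(0)}$ and $g^{(1)}=\frac2{n-2}(\Ric-J^{(0)}g)$. Suppose that $g^{(1)},\dots,g^{(i)}$ have the form \eqref{orders}. The second equation then gives $J^{(1)},\dots,J^{(i)}=\OO_2$. If $i\leq l-2$, the first one gives
$$\Big(i+1-\frac n2\Big)g^{(i+1)}=\big(Jg_\rho-\Ric(g_\rho)\big)^{(i)}+i\,\big(g_\rho'g_\rho^{-1}g_\rho'-Jg_\rho'\big)^{(i-1)}=\OO_1+\OO_2\,g,$$
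and \eqref{orders} follows by induction.

Now $(l-\frac n2)J^{(0)}=-\frac14R+\OO_1$. Hence, by \eqref{orders},
$$(\mathcal D\psi)^{(i)}=2(l-1-i)\psi^{(i+1)}-L\psi^{(i)}+\sum_{j\leq i}\OO_1(\psi^{(j)}),\qquad 0\leq i\leq l-1.$$
Solving recursively, we find that $(\mathcal D\psi)^{(l-1)}$ is a nonzero constant, depending only on $l$, times $L^lu+\OO_1(u)$. The normalization is fixed by the leading part, and the weight by scaling.
\end{proof}

\section{The model spaces}\label{sec-models}

Let $q\geq3$ and $m=n-q$. For $(y,z)\in\R^m\times(\R^q\setminus\{0\})$ put $r=|z|$ and $\omega=r^2g_S$, where $g_S$ is the round metric of $S^{q-1}$. We consider the cones
\begin{equation}\label{cone}
g_\sigma=|dy|^2+|dz|^2-\sigma\omega=|dy|^2+dr^2+\lambda^2r^2g_S,\qquad\sigma\in[0,1),\quad\lambda=\sqrt{1-\sigma}.
\end{equation}
Note that $g_0$ is flat. With
$$\kappa=\lambda^{-2}-1,\qquad w=\tfrac14(q-1)(q-2)\kappa,$$
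the operator $L$ of $g_\sigma$ is $-\D+wr^{-2}$. Set $\zeta=(z_1+iz_2)/r$, so that $\zeta^N$ is a spherical harmonic of degree $N$.

\subsection{Estimates for the contractions}

It is essential that the constant in the next lemma does not depend on $q$ or $n$.

\begin{lem}\label{lem-contractions}
Let $T$ be a contraction of weight $2l$ and degree $d\geq1$, computed in the metric $g_\sigma$. There is $C=C(l)$ such that:
\begin{itemize}
\item[i.] $T(1)$ is $\kappa^dr^{-2l}$ times a constant depending on $T$ and $q$, and
$$|T(1)|\leq Cw^dq^{l-d}r^{-2l}.$$
\item[ii.] If $u=r^\beta\zeta^N$, with $\beta\in\mathbb C$ and $N\geq0$ an integer, then
$$|T(u)|\leq CK^{2l}r^{-2l}|u|,\qquad K:=|\beta|+\lambda^{-1}(N+q).$$
\end{itemize}
\end{lem}

\begin{proof}
Put $e=dr$ and $\Pi=\lambda^2\omega$, and on the dense set $\{\zeta\neq0\}$ put $\xi=\lambda r\,d\zeta/\zeta$. On the unit sphere we have $\nabla^2\zeta=-\zeta g_S$ and $\langle d\zeta,d\zeta\rangle=-\zeta^2$ for the complex bilinear product. Consequently
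\begin{align*}
&\Rm_{abcd}=\kappa r^{-2}(\Pi_{ac}\Pi_{bd}-\Pi_{ad}\Pi_{bc}),&&r\nabla u=(\beta e+N\lambda^{-1}\xi)u,\\
&r\nabla e=\Pi,\quad r\nabla_c\Pi_{ab}=-\Pi_{ca}e_b-\Pi_{cb}e_a,&&r\nabla\xi=-\lambda^{-1}(\Pi+\xi\otimes\xi)-\xi\otimes e.
\end{align*}
Thus $T(u)$ is $r^{-2l}u$ times a sum of at most $C$ complete contractions of monomials in $e,\xi,\Pi$. Now $\Pi$ is a projection of rank $q-1$, and
$$\Pi e=0,\quad\Pi\xi=\xi,\quad\langle e,e\rangle=1,\quad\langle e,\xi\rangle=0,\quad\langle\xi,\xi\rangle=-1.$$
So if a monomial has coefficient $c$ and $j$ factors $\Pi$, each of its complete contractions has modulus at most $|c|q^j$. Call this number the size of the monomial.

When $u=1$ the form $\xi$ does not occur, and each coefficient is $\kappa^d$ times a bounded integer. There are $2l+2d$ indices, so $j\leq l+d$. Since $\kappa q^2\leq Cw$, part i follows. For part ii, each curvature factor has size at most $\kappa q^2\leq K^2$, and the formulas above show that each covariant derivative multiplies the size by at most $CK$.
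\end{proof}

\subsection{Curvature of the cones}

\begin{prop}\label{prop-cones}
Assume \eqref{range}, with $n_k$ large enough, and let $1\leq l\leq k$. There is $c=c(n)>0$ such that, for all $\sigma\in[0,1)$,
$$r^{2l}Q_{2l}(g_\sigma)\geq\begin{cases}c\,\sigma&\text{if }q>2l,\\c\,\sigma^2&\text{if }q=2l.\end{cases}$$
In the second case $\pa_\sigma Q_{2l}(g_\sigma)=0$ at $\sigma=0$. Moreover, the cylinder $\R^{m+1}\times S^{q-1}$ has $Q_{2l}>0$.
\end{prop}

\begin{proof}
Since $Lr^{-2i}=(w+2i(q-2-2i))r^{-2i-2}$, we have
\begin{equation}\label{product}
r^{2l}L^l1=\prod_{i=0}^{l-1}\big(w+2i(q-2-2i)\big).
\end{equation}
If $q>2l$, then $q-2-2i\geq q/(2l+1)$ in each factor, and the product is at least $c_lw(w+q)^{l-1}$. By Lemma \ref{lem-contractions}, the remaining terms of \eqref{expansion} contribute at most $\frac{C_l}nw(w+q)^{l-1}$.

If $q=2l$, then $l=k\geq2$. The first and the last factors in \eqref{product} equal $w$, and the product is at least $w^2(1+w)^{l-2}$. The terms of degree $d\geq2$ contribute at most $\frac{C_l}nw^2(1+w)^{l-2}$, and we claim that those of degree one vanish. Indeed, by the Bianchi identities such a term $T(1)$ is a multiple of $\D^{l-1}R$ plus contractions of higher degree. On our cone $\D^{l-1}R=0$, because $\D^{l-1}|z|^{-2}=0$ in $\R^{2l}\setminus\{0\}$. Hence $T(1)=O(\kappa^2)$, and $T(1)=0$ by Lemma \ref{lem-contractions}.i.

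In both cases, for $n\geq n_k$, the quantity $r^{2l}P_{2l}(1)$ lies between $\frac12$ and $\frac32$ times \eqref{product}. As $\kappa\geq\sigma$, this gives the assertions on $g_\sigma$. Near $r=1$ the metrics $\lambda^{-2}g_\sigma$ converge to the cylinder as $\lambda\to0$, and so on the cylinder $P_{2l}(1)\geq\frac12\big(\frac{(q-1)(q-2)}4\big)^l$.

If $q=n>2k$ no largeness is needed. Then $g_\sigma$ is isometric to $|x|^{2\lambda-2}|dx|^2$, with $\lambda r=|x|^\lambda$, and \eqref{covariance} gives
$$(\lambda r)^{2l}P_{2l}(1)=\prod_{i=0}^{l-1}(\gamma+2i)(n-2-2i-\gamma),\qquad\gamma=\tfrac12(1-\lambda)(n-2l).$$
This is at least $c\sigma$, and the value at $\lambda=0$ is that of the cylinder.
\end{proof}

\begin{rem}\label{rem-sharp}
Let $3\leq q<2k$ and let $l\leq k$ be the least integer with $2l>q$. For small $w>0$ the last factor in \eqref{product} is negative and the others are positive. The same error estimates show that $Q_{2l}(g_\sigma)<0$ for $n$ large and $\sigma$ small. So $2k$ is the exact threshold for these cones.
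\end{rem}

\subsection{The spectrum}

For $\lambda\in[0,1]$ let $Z_\lambda$ be $\R\times\R^m\times S^{q-1}$ with the metric
$$dt^2+e^{2\lambda t}|dy|^2+g_S.$$
This is the product of a space form of curvature $-\lambda^2$ with the unit sphere. For $\lambda>0$ it is isometric to $(\lambda r)^{-2}g_\sigma$, where $r=e^{-\lambda t}$. On any manifold we write
$$E_l(v)=\int vP_{2l}v,\qquad\|v\|_l^2=\sum_{i\leq l}\int|\nabla^iv|^2.$$

\begin{prop}\label{prop-spectrum}
Assume \eqref{range}, with $n_k$ large enough, and $q>2k$. There is $c=c(n)>0$ such that $E_l(v)\geq c\|v\|_l^2$ for all $l\leq k$, $\lambda\in[0,1]$ and $v\in C_c^\infty(Z_\lambda)$.
\end{prop}

\begin{proof}
The curvature tensor of $Z_\lambda$ is parallel and built from the projections onto the two factors. Therefore $P_{2l}$ is a polynomial in the Laplacians of the factors, with coefficients polynomial in $\lambda^2$. Let $p(\mu,\nu)$ be its value on a joint eigenfunction with eigenvalues $\mu,\nu\geq0$. By the spectral theorem and integration by parts, it is enough to prove
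\begin{equation}\label{symbol}
p(\mu,\nu)\geq c(1+\mu+\nu)^l
\end{equation}
on the joint spectrum, and by continuity we may take $\lambda>0$. The joint spectrum then consists of
$$\mu=\lambda^2\Big(\frac{m^2}4+\tau^2\Big),\quad\tau\in\R,\qquad\nu=N(N+q-2),\quad N=0,1,\dots,$$
with eigenfunctions $r^{m/2+i\tau}\zeta^N$. By \eqref{covariance},
$$p(\mu,\nu)=(\lambda r)^{2l}u^{-1}P^{g_\sigma}_{2l}u,\qquad u=r^\beta\zeta^N,\quad\beta=l-\frac q2+i\tau.$$

Define $\Lambda>0$ by $\Lambda^2=w+\lambda^{-2}\nu+(\frac q2-1)^2$, and note that
\begin{equation}\label{Lambda}
\Lambda\geq\lambda^{-1}\Big(N+\frac q2-1\Big)\geq l-\frac12.
\end{equation}
For any exponent $\gamma$ we have $L(r^\gamma\zeta^N)=\big(\Lambda^2-(\gamma+\frac q2-1)^2\big)r^{\gamma-2}\zeta^N$. The numbers $b_j=l-1-2j$, $0\leq j<l$, are symmetric about zero and $|b_j|\leq l-1$. Hence
$$r^{2l}u^{-1}L^lu=\prod_j\big(\Lambda^2-(b_j+i\tau)^2\big)=\prod_j\big((\Lambda+b_j)^2+\tau^2\big)\geq c_l(\Lambda^2+\tau^2)^l.$$
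By \eqref{Lambda}, the number $K$ in Lemma \ref{lem-contractions}.ii is at most $C(\Lambda+|\tau|)$. So the other terms of \eqref{expansion} contribute at most $\frac{C_l}n(\Lambda^2+\tau^2)^l$. For $n\geq n_k$ we obtain $p\geq\frac12c_l(\lambda^2\Lambda^2+\lambda^2\tau^2)^l$, and \eqref{symbol} follows from \eqref{Lambda}.

If $q=n$, all the spaces $Z_\lambda$ are the same. We may take $\lambda=1$; then $g_\sigma$ is flat and there are no error terms.
\end{proof}

\section{Surgery}\label{sec-surgery}

In this section we prove Theorem \ref{thm-Q}. Let $\Sigma\cong S^m$ be the surgery sphere and $h$ its induced metric. After an isotopy, the tubular neighborhood is parametrized by $(y,z)\in\Sigma\times\R^q$ through the normal exponential map of an orthonormal frame. Then $g-h-|dz|^2$ is a smooth tensor which vanishes on $\Sigma$. We keep the notation $r$ and $\omega$.

Given $x=(y_0,z_0)$ with $|z_0|=r$, use the chart $(y,z)\mapsto(\exp^h_{y_0}(ry),rz)$. For a $2$-tensor $\eta$, let $\eta^x$ be the $2k$-jet at $(0,z_0/r)$ of $r^{-2}$ times its pull-back. Thus
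$$g^x=g_0+O(r),\qquad\omega^x=\omega.$$
For every metric $\tilde g$ we have $r^{2l}Q_{2l}(\tilde g)(x)=\FF_l(\tilde g^x)$, where $\FF_l$ is a fixed smooth function on the space of jets of metrics.

\subsection{A correction in the borderline case}

When $q=2k$ the cones gain only $\sigma^2$, which does not dominate the errors of size $\sigma r$ caused by the geometry of $g$. We remove these errors by a conformal correction. Let $DQ_{2k}$ be the linearization of $Q_{2k}$ at $g$.

\begin{lem}\label{lem-corrector}
Assume \eqref{range} and $q=2k$. On a punctured neighborhood of $\Sigma$ there is a smooth symmetric tensor $\eta$ such that, as $r\to0$,
$$\eta^x=\omega+O(r^{1/2}),\qquad DQ_{2k}(\eta)=O(1).$$
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let $V_j$ be the space of finite sums of functions $r^j(\log r)^b\varphi(y,z/r)$, with $b\geq0$ an integer and $\varphi\in C^\infty(\Sigma\times S^{q-1})$. The operator $DQ_{2k}$ has order $2k$ and smooth coefficients, and the components of $\omega$ are homogeneous of degree zero in $z$. Taylor expansion of the coefficients gives
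$$DQ_{2k}(\omega)\in V_{-2k}+V_{1-2k}+\dots+V_0+O(r).$$
The first term is the one computed in the flat metric, and it vanishes by Proposition \ref{prop-cones}.

By \eqref{covariance}, $\psi\mapsto DQ_{2k}(\psi g)$ is an operator with smooth coefficients and leading part $\frac12(-\D)^k$. For $\psi\in V_j$ with $j\geq1$, it follows that
$$DQ_{2k}(\psi g)\in\tfrac12(-\D_z)^k\psi+\sum_{j-2k<i\leq0}V_i+O(r^{1/2}).$$
By Lemma \ref{lem-appendix}, $(-\D_z)^k$ maps $V_j$ onto $V_{j-2k}$. So we can choose $\psi_j\in V_j$, for $j=1,\dots,2k$ in turn, in such a way that $\eta=\omega-(\psi_1+\dots+\psi_{2k})g$ satisfies $DQ_{2k}(\eta)=O(r^{1/2})$. Each $\psi_j$ is $O(r^{1/2})$ together with its rescaled derivatives, which gives the first estimate.
\end{proof}

When $q>2k$ we simply set $\eta=\omega$.

\subsection{The neck}

Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Fix also a smooth function $\Phi$ with
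$$\Phi=1\ \text{ on }(-\infty,0],\qquad\Phi(t)=t\ \text{ for }t\geq2,\qquad0\leq\Phi'\leq1.$$
Finally, let $Y=D^{m+1}$ carry a metric $h_Y$ which equals $dr^2+h$ on a collar $\Sigma\times[-1,0]$, with $\pa Y=\{r=0\}$.

The construction depends on small positive parameters
\begin{equation}\label{parameters}
\lambda_1;\qquad a,\ r_0;\qquad\delta;\qquad r_1,
\end{equation}
each group being chosen after the preceding ones. Put $\sigma_1=1-\lambda_1^2$. Take a smooth nonincreasing function $\Theta$ which equals $1/\delta$ on $(-\infty,1]$, equals $1/\sigma_1$ near $+\infty$, and satisfies $|\Theta^{(i)}|\leq a$ for $1\leq i\leq2k+1$. Set
$$s(r)=\frac{\chi(r/r_0)}{\Theta(\log(r_0/r))}.$$
Then $0\leq s\leq\sigma_1$, and $s=0$ for $r\geq r_0$. Moreover
\begin{equation}\label{slow}
|(r\pa_r)^is|\leq Cas^2\qquad\text{for }r\leq r_0/2,\quad1\leq i\leq2k+1.
\end{equation}
We require $r_1$ to be so small that $s=\sigma_1$ for $r\leq8r_1$, and put $f(r)=\lambda_1r_1\Phi(r/r_1)$ for $r\leq8r_1$.

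Regard $M'$ as the union of $M\setminus\Sigma$ and $Y\times S^{q-1}$, attached along $\{r=0\}$. Define
\begin{equation}\label{metric}
g'=\begin{cases}
g-s(r)\eta&\text{for }r\geq8r_1,\\
h+dr^2+f^2g_S&\text{for }0\leq r\leq4r_1,\\
h_Y+\lambda_1^2r_1^2g_S&\text{on }Y\times S^{q-1}.
\end{cases}
\end{equation}
On $4r_1\leq r\leq8r_1$ we interpolate linearly between the first two expressions, using the cutoff $\chi(r/8r_1)$. Clearly $g'=g$ outside the tube of radius $r_0$.

\begin{proof}[Proof of Theorem \ref{thm-Q}]
We choose the parameters in the order \eqref{parameters}. Throughout, $1\leq l\leq k$.

\emph{Choice of $\lambda_1$.} Consider on $\R^m\times\R\times S^{q-1}$ the metric
$$g_*=|dy|^2+dr^2+\lambda_1^2\Phi(r)^2g_S.$$
For $r\geq2$ it is the cone $g_{\sigma_1}$. Around each point with $r\leq2$, the metric $(\lambda_1\Phi)^{-2}g_*$, with the factor frozen at that point, converges uniformly to the cylinder as $\lambda_1\to0$. By Proposition \ref{prop-cones} we can fix $\lambda_1$ so that $Q_{2l}(g_*)>0$ everywhere. From now on constants may depend on $\lambda_1$, but not on the other parameters.

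\emph{Choice of $a$ and $r_0$.} Let $x$ be a point with $8r_1\leq r\leq r_0/2$, and put $\sigma=s(r)\in(0,\sigma_1]$. By \eqref{slow},
$$(g')^x=g^x-\sigma\eta^x+O(a\sigma^2).$$
For $a$ and $r_0$ small, these jets stay in a small neighborhood of the compact family of jets of $g_\sigma$, $0\leq\sigma\leq\sigma_1$. In particular $g'$ is a metric there.

Suppose that $q>2l$. Taylor's formula gives
$$\FF_l(g^x-\sigma\eta^x)=\FF_l(g^x)+\sigma\,\GG_1(g^x,\eta^x,\sigma),$$
with $\GG_1$ smooth. Proposition \ref{prop-cones} says that $\GG_1(g_0,\omega,\sigma)\geq c$. Therefore
$$r^{2l}Q_{2l}(g')\geq r^{2l}Q_{2l}(g)+\sigma\big(c-Cr_0^{1/2}-Ca\big)>0$$
if $a$ and $r_0$ are small.

Suppose that $q=2l$, so that $l=k$. We expand to the next order:
$$\FF_k(g^x-\sigma\eta^x)=\FF_k(g^x)-\sigma r^{2k}DQ_{2k}(\eta)+\sigma^2\GG_2(g^x,\eta^x,\sigma).$$
Here $\GG_2$ is smooth and $\GG_2(g_0,\omega,\sigma)\geq c$, again by Proposition \ref{prop-cones}. Using Lemma \ref{lem-corrector}, for $a$ and $r_0$ small we get
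$$r^{2k}Q_{2k}(g')\geq r^{2k}\min_MQ_{2k}(g)-C\sigma r^{2k}+\frac c2\sigma^2\geq r^{2k}\Big(\min_MQ_{2k}(g)-C'r_0^{2k}\Big)>0.$$

\emph{Choice of $\delta$.} On $r_0/2\leq r\leq r_0$ we have $g'=g-\delta\chi(r/r_0)\eta$. This tends to $g$ in $C^{2k}$ as $\delta\to0$, so it has $Q_{2l}>0$ for $\delta$ small.

\emph{Choice of $r_1$.} It remains to treat $\{r\leq8r_1\}$ and $Y\times S^{q-1}$. As $r_1\to0$, the $2k$-jet of $r_1^{-2}g'$ at any point of this region approaches, in suitable charts and uniformly in the point, a jet of $g_*$ at a point with $r\leq8$. In the interpolation zone this holds because both interpolated metrics have the limit $g_{\sigma_1}$. Since $Q_{2l}(g_*)$ has a positive lower bound on $\{r\leq8\}$, we have $Q_{2l}(g')>0$ for $r_1$ small.
\end{proof}

\section{Positivity of the operators}\label{sec-operators}

Integrating \eqref{expansion} by parts, we may write
\begin{equation}\label{form}
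E_l(v)=\int\sum_{i,j\leq l}A_{ij}(\nabla^iv,\nabla^jv),
\end{equation}
where the tensors $A_{ij}$ are polynomial in $\Rm$ and its derivatives up to order $2l-2$. In particular, if two metrics with bounded $A_{ij}$ are $\ve$-close in $C^{2l}$ on the support of $v$, then the corresponding values of $E_l(v)$ and of $\|v\|_l^2$ differ by $O(\ve)\|v\|_l^2$. We also need the usual localization principle.

\begin{lem}\label{lem-local}
On a closed $n$-manifold, suppose that $|\nabla^i\Rm|\leq K$ for $i\leq2l-2$. Let $\chi_\alpha$ be finitely many smooth functions, at most $K$ of whose supports meet at any point, with
$$\sum_\alpha\chi_\alpha^2=1,\qquad|\nabla^i\chi_\alpha|\leq\ve\leq1\quad(1\leq i\leq l).$$
If $0<c\leq1$ and $E_l(\chi_\alpha v)\geq c\|\chi_\alpha v\|_l^2$ for all $\alpha$, then $E_l(v)\geq(c-C\ve)\|v\|_l^2$, where $C=C(n,l,K)$.
\end{lem}

\begin{proof}
We have $\nabla^i(\chi_\alpha v)=\chi_\alpha\nabla^iv+O(\ve)\sum_{j<i}|\nabla^jv|$. By \eqref{form}, $\sum_\alpha E_l(\chi_\alpha v)$ differs from $E_l(v)$ by $O(\ve)\|v\|_l^2$, and $\sum_\alpha\|\chi_\alpha v\|_l^2$ differs from $\|v\|_l^2$ by the same amount.
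\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-P}]
We use the metric \eqref{metric}, where now $\eta=\omega$. All the conditions below ask that the parameters be small in the order \eqref{parameters}, so they are compatible with those of Section \ref{sec-surgery}.

Fix a smooth positive function $\bar r$ on $M\setminus\Sigma$ which equals $r$ near $\Sigma$. Extend $f$ to $M'$ by $f=\sqrt{1-s}\,\bar r$ for $r\geq2r_1$ and $f=\lambda_1r_1$ on $Y\times S^{q-1}$. By \eqref{covariance} it suffices to prove \eqref{P} for $\hat g=f^{-2}g'$.

\emph{The outer region.} Where $r\geq r_0$ we have $\hat g=\bar r^{-2}g$, and this metric has bounded curvature, with all derivatives, on $M\setminus\Sigma$. Hardy's inequality
$$\int_{\R^q}|z|^{-2j}\varphi^2\leq C\int_{\R^q}|z|^{2-2j}|\nabla\varphi|^2$$
holds for $1\leq j\leq k$ because $q>2k$. Iterating it, and then using \eqref{P} and G\aa rding's inequality, we get
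$$\sum_{i\leq l}\int_M\bar r^{2i-2l}|\nabla^iu|^2\leq C\|u\|^2_{H^l(M,g)}\leq C\int_MuP^g_{2l}u,\qquad u\in C_c^\infty(M\setminus\Sigma).$$
With $v=\bar r^{(n-2l)/2}u$, this gives
\begin{equation}\label{coercive}
E_l(v)\geq c\|v\|_l^2
\end{equation}
in the metric $\bar r^{-2}g$, with $c>0$ independent of the parameters.

\emph{The neck.} Let $r_*>r_0$ be one more small number. On $\Sigma\times[-1,r_*]\times S^{q-1}$ define $t$ by $dt=-dr/f$ and put $\phi=-\log f$, so that $\frac{d\phi}{dt}=\frac{df}{dr}$. Up to an error of size $C(\lambda_1)r_*$ in $C^{2k}$, which comes from $g-h-|dz|^2$, we have
$$\hat g=dt^2+e^{2\phi(t)}h+g_S.$$
For $r\geq2r_1$, the difference $\frac{d\phi}{dt}-\sqrt{1-s}$ and the $t$-derivatives of $\phi$ of orders $2,\dots,2k$ are bounded by $C(\lambda_1)(a+\delta)$. For $r\leq2r_1$ we have $\frac{d\phi}{dt}=\lambda_1\Phi'(r/r_1)\in[0,1]$, and those higher derivatives are $O(\lambda_1^2)$.

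Given $\ve>0$, cover $\Sigma$ and $Y$ by finitely many charts $U$, with multiplicity bounded in terms of $n$, in which $h$ and $h_Y$ are $\ve$-close to the Euclidean metric in $C^0$. Take $\lambda_1$ small, and then $r_*$, $a$ and $\delta$. On each set
$$\{|t-t_0|\leq1/\ve\}\times U\times S^{q-1}$$
the function $\phi$ is then $\ve$-close in $C^{2k}$ to an affine function with slope $\lambda\in[0,1]$. Derivatives of the coefficients of $h$, measured in $\hat g$, are $O(f)$, and $f\leq r_*$. So, after a dilation of the coordinates $y$, the metric $\hat g$ on this set is $C\ve$-close in $C^{2k}$ to $Z_\lambda$. In the same way, $\hat g$ is $C\ve$-close to $Z_0$ over each chart of $Y$. By Proposition \ref{prop-spectrum}, inequality \eqref{coercive} holds for functions supported in any one of these sets. The constant $c$ in it, and a bound $K$ for the curvature of $\hat g$ and its derivatives up to order $2k-2$, are independent of $\ve$ when $\ve$ is small.

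\emph{Conclusion.} Take $r_0\leq e^{-4/\ve}r_*$, and take $r_1$ so small that the collar of $Y$ has $t$-length at least $4/\ve$. There are then functions of $t$, with squares adding up to $1$, derivatives $O(\ve)$ and multiplicity two, such that:
\begin{itemize}
\item the first equals $1$ for $r\geq r_*$ and is supported in $\{r\geq r_0\}$;
\item the last equals $1$ on the part of $Y\times S^{q-1}$ beyond the collar and is supported in $Y\times S^{q-1}$;
\item the others are supported in $t$-intervals of length $2/\ve$.
\end{itemize}
Subdivide all but the first by means of fixed quadratic partitions of unity subordinate to the charts of $\Sigma$ or $Y$. The derivatives of these partitions in the metric $\hat g$ are $O(r_*)$. Lemma \ref{lem-local} now gives $E_l(v)\geq(c-C\ve)\|v\|_l^2$ on $(M',\hat g)$, and it is enough to take $\ve$ small.
\end{proof}

\section{Fiber bundles and bordism}\label{sec-topology}

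\begin{proof}[Proof of Theorem \ref{thm-bundle}]
We begin with the product $F\times\R^N$, of dimension $n=\dim F+N$. The curvature and its derivatives have no components along $\R^N$, so in a contraction the flat indices can only be paired among the derivatives of the function. Hence
$$T_\alpha=\sum_jT_{\alpha,j}\D_y^j,$$
where $T_{\alpha,j}$ is a differential operator on $F$ of order at most $2l-2-2j$, independent of $N$.

Let $L_F$ be the operator $L$ of $g_F$, and $u>0$ its first eigenfunction. The eigenvalue $\mu_0$ is positive and $u$ is invariant under isometries. By Proposition \ref{prop-expansion},
$$P_{2l}\big(u^{1-2l/n}\big)=\mu_0^lu+O(1/n).$$
In view of \eqref{covariance}, the metric $u^{4/n}(g_F+|dy|^2)$ satisfies \eqref{Q} for $N$ large. Next, take the Fourier transform in $y$, with dual variable $\xi$. Then $L^l$ becomes $(L_F+|\xi|^2)^l$, and elliptic estimates on $F$ give
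$$\Big|\int vT_\alpha(v)\Big|\leq C\int vL^lv,$$
with $C$ independent of $N$. For $N$ large, therefore, $E_l(v)\geq\frac12\int vL^lv\geq c\|v\|_l^2$ on $F\times\R^N$.

Now let a bundle over $X$ be given, with $\dim X=N$. A connection and a metric $g_X$ define submersion metrics $g_j$ on the total space, with base $j^2g_X$ and totally geodesic fibers $(F,g_F)$. Trivialize the bundle over a chart of $X$ and dilate the coordinates by $j$. The connection coefficients, and the derivatives of the base metric, become $O(1/j)$. So $u^{4/n}g_j$ satisfies \eqref{Q} for $j$ large. If the charts are small, then over each of them $g_j$ is close in $C^{2k}$ to $F\times\R^N$. Lemma \ref{lem-local}, with a fixed partition pulled back from $X$, gives \eqref{P} for $g_j$ when $j$ is large, and this condition is conformally invariant.
\end{proof}

From now on we take $n_k\geq4k+2$, and large enough for Theorem \ref{thm-bundle} to apply to $\mathbb{CP}^2$-bundles and $\mathbb{HP}^2$-bundles of total dimension $n\geq n_k$.

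\begin{proof}[Proof of Corollary \ref{cor-handles}]
The round sphere satisfies \eqref{Q} and \eqref{P}, because there \cite{Branson}
$$P_{2l}=\prod_{i=0}^{l-1}\Big(-\D+\big(\tfrac n2+i\big)\big(\tfrac n2-i-1\big)\Big).$$
Attaching a handle of index $i\geq1$ changes the boundary by a surgery of codimension $n+1-i\geq2k+1$, so Theorem \ref{thm-P} gives the first assertion. A finite complex of dimension $d<\frac n2$ has a thickening of dimension $n+1$ with handles of index at most $d\leq n-2k$. The dual handles have index at least $n+1-d$, so the inclusion of the boundary is $(n-d)$-connected. For the last assertion, use the $2$-complex of a presentation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bordism}]
Positive scalar curvature forces $\alpha=0$ on a closed spin manifold \cite{Hitchin}. Conversely, a closed simply connected manifold of dimension at least five has such a metric if it is non-spin \cite{GL} or if $\alpha=0$ \cite{Stolz}. Multiplication by $\mathbb B$ induces Bott periodicity on $\alpha$, so part i follows from Theorem \ref{thm-bundle}.

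In part ii only the sufficiency needs proof. Write $B$ for $BSO$ or $BSpin$. Every closed oriented manifold of positive dimension is oriented bordant to a $\mathbb{CP}^2$-bundle \cite{Fuhring}, and every closed spin manifold with $\alpha=0$ is spin bordant to an $\mathbb{HP}^2$-bundle \cite{Stolz,KS}. In both cases the structure group acts by isometries of the standard metric. By Theorem \ref{thm-bundle}, there is thus a $B$-bordism $W$ between $M$ and a manifold $M_0$ with a metric satisfying \eqref{Q} and \eqref{P}.

Since $n\geq4k+2$, surgeries in the interior make $W\to B$ a $(2k+1)$-connected map \cite{Kreck}. The pair $(W,M)$ is then $2k$-connected, and by \cite{Wall} $W$ is built on $M\times[0,1]$ from handles of index at least $2k+1$. Turning this decomposition upside down, we obtain $M$ from a disjoint union of $M_0$ and spheres by surgeries of codimension at least $2k+1$. Theorem \ref{thm-P} completes the proof.
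\end{proof}

\section{Appendix: homogeneous solutions of the Poisson equation}

Recall that $V_j$ consists of the finite sums of functions $r^j(\log r)^b\varphi(y,\theta)$, where $\theta=z/r$ and $\varphi\in C^\infty(\Sigma\times S^{q-1})$.

\begin{lem}\label{lem-appendix}
For every $j\in\mathbb Z$, the operator $\D_z$ maps $V_j$ onto $V_{j-2}$.
\end{lem}

\begin{proof}
With $t=\log r$ we have $\D_z(r^j\Psi)=r^{j-2}(A+D)\Psi$, where
$$A=\D_\theta+j(j+q-2),\qquad D=\pa_t^2+(2j+q-2)\pa_t.$$
These operators commute and act on polynomials in $t$. On the orthogonal complement of $\ker A$, the operator $A$ is invertible and $D$ lowers the degree in $t$, so $A+D$ is inverted by a finite Neumann series. On the finite-dimensional space $\ker A$ only $D$ remains, and a nonzero constant coefficient operator in $t$ maps polynomials onto polynomials. Both right inverses preserve smoothness in $(y,\theta)$.
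\end{proof}

\end{document}
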